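# Multicritical Lee–Yang fixed points of the hierarchical model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the multicritical Lee–Yang fixed points, with interaction $i\phi^{2n+1}$, for the Dyson–Wilson hierarchical renormalization group. For every $n$ and every block size, we show that the $\epsilon$-expansion describes a true PT-symmetric fixed point, with real relevant eigenvalues. For large blocks, a second construction gives fixed points with the same number $2n-1$ of non-trivial relevant directions at any distance below the upper critical dimension. This includes the quintic model in three dimensions, whose leading eigenvalues we compute, as well as fields of negative scaling dimension. The fixed points of the second family are reached from spin models with $2n$ states in suitably tuned complex fields.

## 1. Introduction

### 1.1. Motivations

Since the work of Fisher [1], the edge of the distribution of Lee–Yang zeros has been viewed as a critical point, governed by a renormalization group fixed point with an imaginary cubic interaction. Spins with more than two states offer further couplings to tune [2,3]. This has led to the prediction of a sequence of non-unitary universality classes, with interaction $i\phi^{2n+1}$ and upper critical dimension $d_n=(4n+2)/(2n-1)$ [4,5]. As $d_2=10/3$, the quintic class should be non-trivial in three dimensions [5]. In two dimensions, the sequence is conjectured to describe non-unitary minimal models [4,6].

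For $n\ge2$, the evidence for these fixed points consists of formal expansions and numerical solutions of truncated flow equations. Their existence away from $d_n$ has recently been questioned. In one such truncation, Benedetti, Eustachon and Zanusso [7] found that they annihilate with other solutions before $d=2$ is reached. Eustachon [8] met related difficulties in long-range models where the field has negative dimension.

The traditional setting for a rigorous answer is the hierarchical model [9]. For real even potentials, non-Gaussian fixed points were constructed near the critical dimension by Bleher and Sinai [10], Collet and Eckmann [11], and Gawędzki and Kupiainen [12]. They were obtained in three dimensions by Koch and Wittwer [13], and for all multicritical orders, in a continuous version of the model, by Felder [14]. The ordinary Lee–Yang edge of the hierarchical model was studied by Baker, Fisher and Moussa [15]. To our knowledge, no multicritical Lee–Yang fixed point has been constructed in any dimension. Two difficulties arise: the weights are not positive, and an imaginary potential does not by itself suppress large fields.

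Our purpose is to settle the existence problem in the hierarchical model. We do so in two regimes: close to $d_n$ for every block size, and at any distance below $d_n$ for large blocks. We do not prove that the two families lie on a common branch.

The definitions are collected in sect.1.2. Section 2 treats the vicinity of $d_n$. We build the formal solution (sect.2.1), turn it into an approximate fixed point (sect.2.2), invert the linearized equation (sect.2.3) and obtain Theorem 1 (sect.2.4). Section 3 treats large blocks. After identifying the limiting weight and potential (sects.3.1 and 3.2), we estimate one renormalization step (sect.3.3) and obtain Theorem 2 (sect.3.4). Critical exponents and spin models are discussed in sects.3.5 and 3.6. Section 4 lists what remains open.

### 1.2. The hierarchical model: basic facts

Let $N\ge2$ be an integer, $\beta>0$, and $Z$ a standard Gaussian variable, with law $\gamma$. The renormalization transformation acts on bounded complex functions on $\mathbb R$ by
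$$\mathcal Rg(x)=\mathbb E\,g\big(\beta(x+Z)\big)^N=\int\frac{dy}{\sqrt{2\pi}}\,e^{-(x-y)^2/2}g(\beta y)^N .\tag{1.1}$$
Its $m$-th iterate is the partition function of $N^m$ sites, each with Boltzmann weight $g$, in a hierarchical Gaussian field. For blocks of side $L$ in dimension $d$ and a field of dimension $\Delta$, one takes $N=L^d$ and $\beta=L^{-\Delta}$. The choice $\Delta=(d-2)/2$ mimics short-range interactions, and other values mimic long-range ones. Throughout, $n\ge1$ is fixed and
$$p=2n+1,\qquad r=2n-1,\qquad \Lambda=N\beta^p=L^{d-p\Delta}.$$
In the short-range case, $\Lambda>1$ is equivalent to $d<d_n$.

The PT transformation $g^\dagger(x)=\overline{g(-\bar x)}$ commutes with $\mathcal R$. We call $g$ *symmetric* if $g^\dagger=g$. The function $\mathcal Rg$ is always entire and bounded on horizontal strips. For $g$ in this class,
$$\mathcal R\big[\alpha\, g(\cdot+s)\big]=\alpha^N(\mathcal Rg)(\cdot+s/\beta),\qquad\alpha,s\in\mathbb C .\tag{1.2}$$
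The linearized transformation is
$$\mathcal L_g\varphi(x)=N\,\mathbb E\,(g^{N-1}\varphi)\big(\beta(x+Z)\big).$$
By Ascoli's theorem, it is compact on $L^\infty(\mathbb R)$ if $g$ vanishes at infinity. By eq.(1.2), a non-constant fixed point has the two *trivial* eigenvalues $N$ and $1/\beta$, with eigenfunctions $g$ and $g'$. An eigenvalue is *relevant* if its modulus exceeds $1$. We write $\mathrm{He}_j$ for the monic Hermite polynomials, which are orthogonal for $\gamma$.

## 2. Fixed points from the $\epsilon$-expansion

In this section $N$ is fixed and $\epsilon=\Lambda-1$ is small. We follow the general scheme of Collet and Eckmann [11], in which a very accurate approximate solution compensates for a poor bound on the inverse of the linearized equation. Large fields will be suppressed by a real term generated at second order.

### 2.1. Formal solution

Let $\beta_0=N^{-1/p}$ and $\tau=\beta_0^{-1}\sqrt{1-\beta_0^2}$. After rescaling $x$ by $\tau$, we have
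$$\mathcal Rg=T_\beta(g^N),\qquad T_\beta\varphi(x)=\mathbb E\,\varphi\big(\beta(x+\tau Z)\big).$$
The operator $T=T_{\beta_0}$ satisfies $T\,\mathrm{He}_j=\beta_0^j\,\mathrm{He}_j$. Hence $1-NT$ is invertible on polynomials orthogonal to $H=\mathrm{He}_p$.

We solve $e^U=T_\beta e^{NU}$ in formal series
$$U=zH+\sum_{k\ge2}z^kU_k,\qquad\beta=\beta_0+\sum_{k\ge1}\beta_kz^k ,$$
with polynomials $U_k$ orthogonal to $H$. Taking logarithms and expanding in cumulants, the equation at order $z^k$ reads
$$(1-NT)U_k=\beta_{k-1}\,N\,\partial_\beta T_\beta H\big|_{\beta_0}+\text{(terms already determined)}.$$
The component of $N\partial_\beta T_\beta H|_{\beta_0}$ along $H$ is $p/\beta_0\neq0$. The equation therefore determines $\beta_{k-1}$, and then $U_k$. By induction, all coefficients are real, $U_k$ has parity $(-1)^k$, $\beta_k$ vanishes for odd $k$, and
$$\deg U_k\le k(p-2)+2 .\tag{2.1}$$
Indeed, a joint cumulant of $m$ polynomials in $x+\tau Z$ is a sum over connected Wick graphs. Each of these contains a spanning tree, which lowers the total degree in $x$ by $2(m-1)$.

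At second order, the right-hand side is $\frac12N^2\,\mathrm{Var}\,H(\beta_0(x+\tau Z))$. This gives
$$U_2=a\,x^{2p-2}+\cdots,\qquad a=\frac{p^2\tau^2}{2(1-N\beta_0^{2p-2})}>0 .\tag{2.2}$$

We next need the sign of $\epsilon$. Write $e^U=1+zH+z^2G_2+z^3G_3+\cdots$ and $N\beta^p-1=-Bz^2+O(z^4)$. The second order gives $(1-NT)G_2=\binom N2T(H^2)$. The scalar product of the third order with $H$ gives
$$p!\,B=(N-1)\Big[\int H^2G_2\,d\gamma+\frac{N-2}6\int H^4d\gamma\Big].$$
The component of $H^2$ along $\mathrm{He}_{2l}$ has squared norm $p!^2\binom pl^2\binom{2l}l$. Thus
$$B=(N-1)\,p!\sum_{l=0}^p\binom pl^2\binom{2l}l\Big[\frac{N-1}2\rho_l+\frac{N-2}6\Big],\qquad\rho_l=\frac1{N^{2l/p-1}-1}.\tag{2.3}$$
For $l\ge n+1$, we have $\rho_l\ge1/(N-1)$, $\rho_{p-l}=-1-\rho_l$ and $\binom{2l}l\ge3\binom{2p-2l}{p-l}$. The terms $l$ and $p-l$ of the sum therefore add up to at least $\binom pl^2\binom{2p-2l}{p-l}$ times
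$$(N-1)\rho_l-\frac{N-1}2+\frac{2(N-2)}3\ \ge\ \frac{N+1}6 .$$
Hence $B>0$, and positive $\epsilon$ corresponds to imaginary $z$. We set $z=-i\lambda$ with $\lambda>0$.

### 2.2. An approximate fixed point

Fix a large integer $K$. From now on, $U$ is truncated after $z^K$ and $\beta$ after $z^{K-1}$. Then $\epsilon=B\lambda^2+O(\lambda^4)$, so every small $\epsilon>0$ is attained. Introduce
$$\lambda=\hbar^{p-1},\qquad x=\xi/\hbar,\qquad\ell=\log(1/\hbar),\qquad\bar g=e^U\,\mathbf 1_{|\xi|\le\ell}.$$
By eq.(2.1), a term of order $z^k$ carries at least the power $\hbar^{k-2}$. The odd orders of $U$ are imaginary on the real line. Hence
$$\mathrm{Re}\,U=-a\,\xi^{2p-2}+o(1)\qquad\text{uniformly for }|\xi|\le\ell .\tag{2.4}$$

Consider $\Psi=NU(\beta(x+\tau Z))-U(x)$. The monomial $zx^p$ cancels, because $N\beta_0^p=1$. So $\Psi$ is a polynomial in $\hbar,\xi,Z$, whose value at $\hbar=0$ is
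$$\Psi_0=-ip\tau\,\xi^{p-1}Z+\tfrac12p^2\tau^2\xi^{2p-2}.$$
Expand $e^\Psi=e^{\Psi_0}\sum_m\hbar^m\Pi_m(\xi,Z)$, where the $\Pi_m$ are polynomials.

Before truncation, $\mathbb E\,e^\Psi=1$ holds as a formal series in $z$, and hence as a formal series in $(\hbar,\xi)$. The truncation modifies $\Psi$ only from order $\hbar^{K-1}$ on. Since $\mathbb E[e^{\Psi_0}\Pi_m]$ is entire in $\xi$, we deduce that
$$\mathbb E\big[e^{\Psi_0}\Pi_m\big]=\delta_{m,0}\qquad(m\le K-2).\tag{2.5}$$

We now estimate $\mathcal R\bar g-\bar g$. The event $|Z|>\ell$ has probability smaller than any power of $\hbar$.

Suppose first that $|\xi|\le\ell$. For $|Z|\le\ell$, the point $\beta(x+\tau Z)$ lies in the support of $\bar g$. Moreover, $\Psi-\Psi_0$ is bounded by $\hbar$ times a power of $\ell$, so that
$$\bar g\big(\beta(x+\tau Z)\big)^N=e^{U+\Psi_0}\Big(\sum_{m\le K-2}\hbar^m\Pi_m+O(\hbar^{K-2})\Big).$$
By eqs.(2.2) and (2.4), $\mathrm{Re}(U+\Psi_0)\le o(1)$ for all real $Z$. We may therefore take expectations, restore the event $|Z|>\ell$, and apply eq.(2.5).

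Suppose next that $|\xi|>\ell$. For $|Z|\le\ell$, we have $\hbar|\beta(x+\tau Z)|\ge\beta_0\ell/2$. At such points $\bar g$ is smaller than any power of $\hbar$, by eq.(2.4). Altogether,
$$\|\mathcal R\bar g-\bar g\|_\infty=O(\hbar^{K-2}).\tag{2.6}$$

### 2.3. The linearized transformation

Let $g$ be any function with $\|g-\bar g\|_\infty\le\lambda^4$. It is uniformly bounded. As $\mathrm{Re}\,U\le1$ on the support of $\bar g$, Taylor's formula gives $g=1+zH+z^2G_2+O(\lambda^3)$ in every $L^q(\gamma)$ with $q<\infty$.

We first let $\mathcal L_g$ act on $L^2(\gamma)$. The operator $T$ is Hilbert–Schmidt and $T_\beta$ has an explicit Gaussian kernel. By dominated convergence, $\mathcal L_g\to NT$ in Hilbert–Schmidt norm as $\lambda\to0$. Thus $\mathcal L_g$ has simple eigenvalues $\mu_j\to N^{1-j/p}$ for $0\le j\le p$, and the rest of its spectrum lies in $|\mu|<(1+\beta_0)/2$.

To locate $\mu_p$, differentiate the formal fixed point equation in $z$. For the polynomial $\varphi=H+2zG_2+3z^2G_3$, this yields
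$$(1-\mathcal L_g)\varphi=2\beta_2z^2N\,\partial_\beta T_\beta H\big|_{\beta_0}+O(\lambda^3)\quad\text{in }L^2(\gamma).$$
Apply the spectral projection of $\mu_p$, which converges to the orthogonal projection on $H$. Since $\epsilon\sim p\beta_2z^2/\beta_0$, we get
$$\mu_p=1-2\epsilon+o(\epsilon),\qquad\big\|(1-\mathcal L_g)^{-1}\big\|_{L^2(\gamma)}=O(\lambda^{-2}).\tag{2.7}$$

We now transfer this bound to $L^\infty$, for $\mathcal L=\mathcal L_{\bar g}$. Let $\varphi$ be bounded and $\psi=(1-\mathcal L)\varphi$. By eq.(2.4), there is a constant $A$ such that
$$|\varphi(x)|\le\|\psi\|_\infty+\tfrac12\|\varphi\|_\infty\qquad\text{for }|\xi|\ge A.$$
For $|\xi|\le A$, let $m$ be the least integer with $\beta^mA\le\hbar$, and write $\varphi=\sum_{j<m}\mathcal L^j\psi+\mathcal L^m\varphi$. We have the pointwise bound $|\mathcal L\varphi|\le2N\,T_\beta|\varphi|$. The operator $T_\beta^m$ averages against a Gaussian law of mean $\beta^mx\in[-1,1]$ and variance close to $1$. By Cauchy–Schwarz,
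$$T_\beta^m|\varphi|(x)\le C\,\|\varphi\|_{L^2(\gamma)}.\tag{2.8}$$
With eq.(2.7), this gives $|\varphi(x)|\le C(2N)^m\lambda^{-2}\|\psi\|_\infty$. Here $m\sim\ell/\log(1/\beta_0)$. Combining the two regions, and using the Fredholm alternative, we find
$$\big\|(1-\mathcal L)^{-1}\big\|_{L^\infty}\le\hbar^{-C_0}\tag{2.9}$$
for small $\hbar$, with an exponent $C_0$ that does not depend on $K$.

### 2.4. The exact fixed point

For $g=\bar g+\varphi$, the equation $\mathcal Rg=g$ reads
$$\varphi=(1-\mathcal L)^{-1}\big[\mathcal R\bar g-\bar g+\mathcal Q(\varphi)\big],$$
where $\mathcal Q$ is a polynomial map on $L^\infty$, vanishing to second order, with uniformly bounded coefficients. Take $K>2C_0+4p$. By eqs.(2.6) and (2.9), the right-hand side is a contraction of the ball of radius $\hbar^{K-3-C_0}\le\lambda^4$. It preserves symmetric functions, so we obtain a symmetric fixed point $g$, to which sect.2.3 applies.

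It remains to compare the spectra in $L^2(\gamma)$ and $L^\infty$. The function $\omega(y)=\sup_{|x|\ge y}|g(x)|$ satisfies
$$\omega(y)\le\omega(\beta y/2)^N+C\,\mathbb P(\tau|Z|>y/2).$$
As $\omega(\infty)<1$, we get $\omega(\infty)=0$. The same inequality then shows that $g$ decays faster than any power.

An eigenfunction $\varphi\in L^2(\gamma)$ with a non-zero eigenvalue grows at most polynomially, as follows from eq.(2.8) with $m$ of order $\log|x|$. Then $g^{N-1}\varphi$ is bounded, and so is $\varphi$. The eigenvalues $\mu_j$ are thus also those of $\mathcal L_g$ on $L^\infty$. They are real, because they are simple and isolated and the spectrum is invariant under conjugation. We have proved the following.

**Theorem 1.** *Let $n\ge1$, $N\ge2$ and $M\ge1$. For all small enough $\epsilon=N\beta^{2n+1}-1>0$, the transformation $\mathcal R$ has a symmetric fixed point $g$ vanishing at infinity. In the rescaled variable of sect.2.1, it agrees with the formal solution up to $O(\epsilon^M)$ in $L^2(\gamma)$. In particular,*
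$$g=1-i\sqrt{\epsilon/B}\ \mathrm{He}_{2n+1}+O(\epsilon),$$
*with $B>0$ given by eq.(2.3). The relevant eigenvalues are real and simple, and tend to $N^{1-j/(2n+1)}$ for $0\le j\le2n$. Exactly $2n-1$ of them are non-trivial. The next eigenvalue is $1-2\epsilon+o(\epsilon)$, and the rest of the spectrum lies in a disc of radius less than $1$.*

## 3. Fixed points from large blocks

We now leave the perturbative regime. The small parameters are
$$\delta=N^{-1/p},\qquad\eta=\Lambda^{-1/p}=\delta/\beta .$$
All limits refer to $\delta,\eta\to0$ with $\beta\le N$. This covers the limit $L\to\infty$ at any fixed $\Delta\in[-d,d/p)$.

The idea is to tune $g$ so that the large power $g^N$ has a saddle point of order $p$. Such a saddle is analysed on a wedge-shaped contour, as for the multicritical trees with signed weights of ref.[16]. A further tuning cancels the first $r$ moments of the saddle contribution. Then $g^N$ acts as a derivative of order $r$ at one point, and $\mathcal Rg$ is close to a polynomial times a Gaussian. The polynomial can be chosen so that the same saddle appears again.

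We shall repeatedly use the following consequence of the Cauchy estimates and the contraction principle.

**(P)** Let $F_0$ be a holomorphic map between Banach spaces, with invertible differential at $w_0$. Suppose that holomorphic maps $F$ converge to $F_0$ uniformly near $w_0$. Then their differentials converge uniformly on a smaller ball. Eventually, they are injective on a fixed ball around $w_0$, and their inverses are defined and converge uniformly on a fixed ball around $F_0(w_0)$.

### 3.1. The limiting weight

Let $b$ be the smallest positive zero of $\mathrm{He}_{2n}$, and define
$$Q(t)=\sum_{j=0}^{r}\mathrm{He}_j(b)\frac{(it)^j}{j!},\qquad g_0(t)=Q(t)\,e^{-t^2/2-ibt}.$$
Between two zeros of a Hermite polynomial lies a zero of every Hermite polynomial of higher degree. So $\mathrm{He}_{2l+1}$ has no zero in $(0,b]$ for $l<n$, which gives $(-1)^l\mathrm{He}_{2l+1}(b)>0$. It follows that $\mathrm{Im}\,Q(t)>0$ for $t>0$, and that the leading coefficient of $Q$ is $ic$, with
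$$c=(-1)^{n-1}\mathrm{He}_r(b)/r!>0 .$$
The recursion $\mathrm{He}_{j+1}(b)=b\,\mathrm{He}_j(b)-j\,\mathrm{He}_{j-1}(b)$ and the relation $\mathrm{He}_{2n}(b)=0$ give
$$g_0'(t)=-ic\,t^{p-1}e^{-t^2/2-ibt}.$$
Setting $\kappa=c/p$, we deduce that
$$\log g_0=-i\kappa t^p-\frac{cb}{p+1}t^{p+1}+O(t^{p+2}),\qquad\frac{d}{dt}|g_0|^2=-2c\,t^{p-1}e^{-t^2}\,\mathrm{Im}\,Q(t)\quad(t\in\mathbb R).\tag{3.1}$$

Let $\theta=\pi/(4p)$. Let $\mathcal C$ be the wedge formed by the rays $-e^{i\theta}\mathbb R_+$ and $e^{-i\theta}\mathbb R_+$, oriented from left to right. For small $t_0>0$, define a contour $\Gamma$ as follows. Its *inner part* is $\mathcal C\cap\{|t|\le t_0\}$. Its *outer part* consists of the two short arcs of $|t|=t_0$ leading back to the real axis, followed by the real half-lines $|t|\ge t_0$.

By eq.(3.1), $\sup|g_0|<1$ on the outer part. On the arcs, this holds because $\mathrm{Re}(-it^p)\le0$ and $\mathrm{Re}\,t^{p+1}\ge t_0^{p+1}/2$.

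### 3.2. Tuned potentials

We say that a symmetric polynomial $W(u)=i\kappa u^p+\sum_{j=1}^rv^W_ju^j$ is *tuned* if
$$\int_{\mathcal C}u^ke^{-W}du=0\quad(0\le k<r),\qquad\frac1i\int_{\mathcal C}u^re^{-W}du>0 .\tag{3.2}$$
For $n=1$, the first zero of the Airy function gives an example. Let us show that tuned polynomials exist for every $n$.

Let $S$ be the odd polynomial with $S'(u)=\prod_{k=1}^n(u^2-k^2)$, and let $\Omega=\{\pm1,\dots,\pm n\}$. For a polynomial $V$ of degree at most $r$, set
$$I_k(V)=\sqrt\nu\int_{\mathcal C}u^ke^{-i\nu S(u)+V(u)}du,\qquad0\le k\le r .$$
The values of $S$ on $\Omega$ are rational, so we can let $\nu\to\infty$ while keeping $e^{-i\nu S}=1$ on $\Omega$.

Deform $\mathcal C$ into the segment $[-n-1,n+1]$ and two half-lines parallel to its rays. All derivatives of $S$ of order at most $p$ are positive at $n+1$. Hence $|e^{-i\nu S}|\le e^{-c_1\nu(y+y^p)}$ at distance $y$ along the half-lines, which contribute $O(\nu^{-1/2})$ to $I_k$. On the segment, stationary phase gives, locally uniformly in $V$,
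$$I_k(V)\to\sum_{\omega\in\Omega}\omega^kA_\omega e^{V(\omega)},\qquad A_{-\omega}=\overline{A_\omega}\neq0 .$$
The limit is a local biholomorphism of $\mathbb C^{2n}$, since the Vandermonde matrix of $\Omega$ is invertible.

As $S''$ is odd, interpolation provides a symmetric $V_0$ such that $A_\omega e^{V_0(\omega)}=i/S''(\omega)$ on $\Omega$. The sum $\sum_\omega\omega^k/S''(\omega)$ is $0$ for $k<r$ and $1$ for $k=r$. By (P), for large $\nu$ there is a unique $V$ near $V_0$ with
$$(I_0,\dots,I_r)=(0,\dots,0,i).$$
This $V$ is symmetric by uniqueness, since $I_k(V^\dagger)=(-1)^k\overline{I_k(V)}$. Removing the real constant $V(0)$ and rescaling $u$ by a positive factor turns $i\nu S-V$ into a tuned polynomial.

From now on, we fix any tuned $W$.

### 3.3. One renormalization step

Let $\mathcal H$ be the Banach space of bounded holomorphic functions on $|\mathrm{Im}\,t|<1$, and $\mathcal H_p$ the subspace of those which are $O(t^p)$ at $0$. The functions
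$$g_{v,h}(t)=g_0(t)\Big(1-\sum_{j=1}^r\delta^{p-j}v_jt^j\Big)+h(t),\qquad v\in\mathbb C^r,\ h\in\mathcal H_p,$$
parametrize the affine subspace $\Sigma=\{g:\ g(0)=1,\ g^{(p-1)}(0)=0\}$. We choose $t_0$ small, and then restrict $(v,h)$ to a small fixed ball around $(v^W,0)$. The estimates below are uniform on this ball.

Let $g=g_{v,h}$. On the outer part of $\Gamma$, we have $|g|\le1-c_2$ for some $c_2>0$. For $|t|\le t_0$, write $g=1+w$, where
$$w=-i\kappa t^p+O\big((t_0+\|h\|)|t|^p\big)+O\Big(\sum_{j=1}^r\delta^{p-j}|t|^j\Big).$$
Using $\log|g|\le\mathrm{Re}\,w+|w|^2/2$, we get on the inner part
$$|g(\delta u)|^N\le Ce^{-c_3|u|^p}.\tag{3.3}$$
Moreover, with $h_p$ the coefficient of $t^p$ in $h$, we have, locally uniformly in $u$,
$$g(\delta u)^N\to\exp\Big(-i\kappa u^p+h_pu^p-\sum_jv_ju^j\Big).\tag{3.4}$$

Deforming the contour in eq.(1.1) gives
$$\mathcal Rg(x)=\frac\eta{\sqrt{2\pi}}\int_{\Gamma/\delta}e^{-(x-\eta u)^2/2}\,g(\delta u)^N\,du .$$
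Let $x$ range over any fixed horizontal strip. On the outer part, $|\mathrm{Im}\,\eta u|\le N^{1/p}$, so the Gaussian factor costs at most $Ce^{N^{2/p}}$. The outer integral is therefore $O(e^{-c_4N})$. This is smaller than any power of $\eta$, because $\eta\ge N^{-2}$.

On the inner part, we expand $e^{\eta xu}$ to order $r$. The remainder is at most $|\eta xu|^{r+1}e^{|x|^2/4+\eta^2|u|^2}$. By eq.(3.3), we obtain
$$\mathcal Rg(x)=\frac\eta{\sqrt{2\pi}}\Big[e^{-x^2/2}\sum_{k=0}^rm_k\frac{(\eta x)^k}{k!}+O(\eta^{r+1})\Big],\tag{3.5}$$
where $m_k(v,h)$ is the integral of $u^ke^{-\eta^2u^2/2}g(\delta u)^N$ over the inner part of $\Gamma/\delta$.

The $m_k$ are holomorphic in $(v,h)$. They converge uniformly to the moments on $\mathcal C$ of the right-hand side of eq.(3.4). In this limit, the ratios $y_k=m_k/m_r$, for $0\le k<r$, vanish at $(v^W,0)$, and their Jacobian there is
$$\partial y_k/\partial v_j=-m_{k+j}/m_r .$$
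By eq.(3.2), this entry is $0$ for $k+j<r$ and $-1$ for $k+j=r$. The Jacobian is thus invertible. By (P), we may use $(y,h)$ as coordinates on a fixed ball.

For $q=(q_0,\dots,q_{r-1})$ in a bounded set, let $A(q,h)\in\Sigma$ be the function with coordinates $h$ and $y_k=\eta^{r-k}k!\,q_k/r!$. Then eq.(3.5) becomes
$$\mathcal RA(q,h)=a(q,h)\,J(q,h),\qquad a(q,h)=\frac{\eta^{r+1}m_r}{r!\sqrt{2\pi}},$$
where $A$ and $J$ are holomorphic in $(q,h)$ and satisfy
$$A(q,h)=g_0+h+O(\delta^2),\qquad J(q,h)=J_0(q)+O(\eta),\qquad J_0(q)=e^{-x^2/2}\Big(x^r+\sum_{k<r}q_kx^k\Big).\tag{3.6}$$

### 3.4. The fixed point and its spectrum

We first look for a fixed point up to normalization and translation. That is, we solve in $\mathcal H$ the equation
$$F(q,h,\chi,s)\equiv\chi\,J(q,h)(\cdot+s)-A(q,h)=0 .\tag{3.7}$$
By eq.(3.6), $F$ converges to $F_0=\chi J_0(q)(\cdot+s)-g_0-h$. This limit vanishes at $h=0$, $s=ib$, $\chi=\chi^0=ic\,e^{-b^2/2}$ and $q=q^0$, where $q^0$ is defined by
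$$Q(x-ib)=ic\Big(x^r+\sum_{k<r}q^0_kx^k\Big).$$

Let $E$ be the $p$-dimensional space of functions $P(t)e^{-t^2/2-ibt}$ with $\deg P\le p-1$. At the above zero, the derivatives of $F_0$ in $q$ span the functions with $\deg P<r$. The derivatives in $\chi$ and $s$ are multiples of $g_0$ and $g_0'$, which have degrees $r$ and $r+1=p-1$. Together they form a basis of $E$. Since $\mathcal H=E\oplus\mathcal H_p$, the differential of $F_0$ is invertible.

By (P), eq.(3.7) has a unique solution nearby, and this solution converges to the zero of $F_0$. The substitution
$$(q_k,h,\chi,s)\mapsto\big((-1)^{r-k}\bar q_k,\ h^\dagger,\ -\bar\chi,\ -\bar s\big)$$
changes $F$ into $F^\dagger$, so it leaves the solution invariant. Hence $g_*=A(q,h)$ is symmetric, and $s$, $\chi$ and $a=a(q,h)$ are imaginary. By the sign condition in eq.(3.2), $a/\chi>0$. We have thus found
$$\mathcal Rg_*=(a/\chi)\,g_*(\cdot-s).\tag{3.8}$$
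In particular $g_*$ is entire, and it converges to $g_0$ uniformly on every horizontal strip. For $\beta\ne1$, eq.(1.2) shows that
$$g=\alpha\,g_*(\cdot-x_0),\qquad\alpha=(\chi/a)^{1/(N-1)},\qquad x_0=\frac{\beta s}{\beta-1},\tag{3.9}$$
is a symmetric fixed point of $\mathcal R$.

Let $\omega\le1-c_2$ be the upper limit of $|g_*|$ at real infinity. Equation (3.8) gives $\omega\le|\chi/a|\,e^{|s|^2/2}\omega^N$. As $|\chi/a|$ grows only polynomially in $N$, this forces $\omega=0$. By eq.(3.8) again, $g_*$ then vanishes at infinity along every horizontal line, and so does $g$.

We turn to the spectrum. Freeze $a,\chi,s$ at their values above, and let $\tilde{\mathcal L}$ be the differential at $g_*$ of the map $f\mapsto(\chi/a)(\mathcal Rf)(\cdot+s)$ on $\mathcal H$. Generalized eigenfunctions with non-zero eigenvalues are entire and bounded on strips, both for $\tilde{\mathcal L}$ and for $\mathcal L_g$. On such functions, the change of variables (3.9) conjugates the two operators. They therefore have the same non-zero eigenvalues, with the same multiplicities.

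The span of $g_*$ and $g_*'$ carries the two trivial eigenvalues. It is complementary to the tangent space $\Sigma_0$ of $\Sigma$, because $g_*(0)=1$, $g_*^{(p-1)}(0)=0$ and $g_*^{(p)}(0)\to-i\kappa\,p!$. Let $\Pi$ be the projection on $\Sigma_0$ along this span. It converges to the projection along the span of $g_0$ and $g_0'$. Differentiating $\mathcal RA=aJ$, we see that $\tilde{\mathcal L}$ induces on the quotient the operator $\mathcal B\mathcal A^{-1}$, where
$$\mathcal A=DA,\qquad\mathcal B=\Pi\,\chi\,DJ(\cdot+s).$$
Here $\mathcal A:\mathbb C^r\times\mathcal H_p\to\Sigma_0$ is invertible, since $(q,h)$ are coordinates on $\Sigma$.

By eq.(3.6), $\mathcal A$ converges in norm to $(\dot q,\dot h)\mapsto\dot h$. The limit of $\mathcal B$ vanishes on $\mathcal H_p$ and maps $\mathbb C^r$ isomorphically onto $E\cap\Sigma_0$. Use this isomorphism to identify $\mathbb C^r\times\mathcal H_p$ with $\Sigma_0=(E\cap\Sigma_0)\oplus\mathcal H_p$. Then $\mathcal A\to\mathcal P$ and $\mathcal B\to1-\mathcal P$, where $\mathcal P$ is the projection on $\mathcal H_p$. Hence, uniformly on each annulus $\rho\le|\zeta|\le1/\rho$,
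$$(\zeta-\mathcal B\mathcal A^{-1})^{-1}=\mathcal A\,(\zeta\mathcal A-\mathcal B)^{-1}\to\mathcal P/\zeta .$$
The annulus is eventually free of spectrum. The spectral projection on its exterior converges to $1-\mathcal P$, and so has rank $r$. This completes the proof of our second result.

**Theorem 2.** *Let $n\ge1$ and $0<\rho<1$, and let $W$ be a tuned polynomial; such polynomials exist. There is an $N_0$ such that, whenever*
$$N\ge N_0,\qquad N\beta^{2n+1}\ge N_0,\qquad\beta\le N,\qquad\beta\ne1,$$
*the transformation $\mathcal R$ has a symmetric fixed point $g=\alpha g_*(\cdot-x_0)$ vanishing at infinity, with $\alpha>0$ and $x_0$ imaginary. The spectrum of $\mathcal L_g$ consists of the two trivial eigenvalues, of exactly $2n-1$ eigenvalues of modulus greater than $1/\rho$ (counted with multiplicity), and of a part contained in $|\zeta|<\rho$. As $N$ and $N\beta^{2n+1}$ tend to infinity,*
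$$g_*\to g_0,\qquad g_*(\delta u)^N\to e^{-W(u)},$$
*the first uniformly on horizontal strips and the second locally uniformly. For $\beta=1$, the function $g_*$ still exists and is fixed up to normalization and an imaginary translation, as in eq.(3.8).*

The effective potential $W$ has degree $2n+1$ and an imaginary leading coefficient. The number of non-trivial relevant directions is the same as in Theorem 1.

### 3.5. Critical exponents

Assume here that $\beta$ stays bounded. For $\varphi\in\mathcal H$, let $\varphi_l$ be the $l$-th Taylor coefficient of $\varphi/g_*$ at $0$. On the inner part of $\Gamma$, write
$$\varphi=g_*\sum_{l\le r}\varphi_lt^l+O\big(\|\varphi\|\,|t|^{r+1}\big).$$
Inserting $t^l=\beta^l(\eta u)^l$ in the integral amounts to applying $\beta^l\partial_x^l$ to $e^{\eta xu}$. The estimates leading to eq.(3.5) therefore give
$$\tilde{\mathcal L}\varphi=N\sum_{l=0}^r\beta^l\varphi_l\,\psi_l+\mathcal E\varphi,\qquad\psi_l\to Q^{(l)}(t)\,e^{-t^2/2-ibt}\ \text{ in }\mathcal H,\qquad\|\mathcal E\|=O(\delta N\beta^r).$$
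We factor out $\zeta-\mathcal E$ from $\zeta-\tilde{\mathcal L}$. The eigenvalues with $|\zeta|\gg\delta N\beta^r$ are then the zeros of
$$\det\Big(\delta_{kl}-\frac{N\beta^l}\zeta\big(M_{kl}+o(1)\big)\Big)_{0\le k,l\le r},\qquad M_{kl}=[t^k]\,\frac{Q^{(l)}}Q .\tag{3.10}$$

Let $D_j=\det(M_{kl})_{0\le k,l\le j}$. Suppose that $\beta\to0$, set $\zeta=N\beta^jw$, and divide each column $l<j$ by $-\beta^{l-j}/w$. The determinant tends to $D_{j-1}-D_j/w$. If both minors are non-zero, Hurwitz's theorem gives a simple eigenvalue equivalent to
$$(D_j/D_{j-1})\,N\beta^j .$$
It is real, because the spectrum is invariant under conjugation.

The entries of $M$ follow from eq.(3.1) and Leibniz' rule:
$$\frac{Q^{(l)}}Q=\sum_{m=0}^l\binom lm\,\frac{g_0^{(m)}}{g_0}\ \mathbb E\,(t+ib+Z)^{l-m}.$$
This is a monic polynomial of degree $l$, up to $O(t^{p-l})$. Hence $D_j=1$ for $j\le n$.

For $n=2$, we have $b^2=3-\sqrt6$ and $c=b/\sqrt6$. The first two columns of $M$ are upper triangular with unit diagonal, and the remaining block is
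$$\begin{pmatrix}M_{22}&M_{23}\\M_{32}&M_{33}\end{pmatrix}=\begin{pmatrix}1&3ib-12ic\\-4ic&1-8bc\end{pmatrix}.$$
This gives $M_{33}=9-4\sqrt6$ and $D_3=45-18\sqrt6\approx0.909$.

In three dimensions, $N=L^3$ and $\beta=L^{-1/2}$, so that $\Lambda=L^{1/2}$. For all large $L$, the quintic fixed point therefore exists, and its three non-trivial relevant eigenvalues are real, simple, and equivalent to
$$L^{5/2},\qquad L^2,\qquad(45-18\sqrt6)\,L^{3/2}.$$

If instead $\beta\neq1$ is fixed and $N\to\infty$, eq.(3.10) shows that they are equivalent to $N\beta$ and $N\beta^2w_\pm$, where $w_\pm$ are the roots of
$$w^2-\big(1+(9-4\sqrt6)\beta\big)w+(45-18\sqrt6)\beta=0 .$$
These roots are not real for $1/4\le\beta\le4$. The quintic fixed point thus persists on both sides of $\Delta=0$, but it has a pair of complex exponents near that value.

### 3.6. Spin models

We finally show that $g_*$ is reached from an ordinary spin system. Consider weights of the form
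$$e^{-x^2/2}\sum_\sigma w_\sigma e^{\vartheta\sigma x},\qquad\sigma\in\{-r/2,\,-r/2+1,\dots,r/2\}.\tag{3.11}$$
After integration of the Gaussian field, they describe spins with $2n$ states, single-site weights $w_\sigma$, and a hierarchical pair interaction proportional to $\vartheta^2$. With $X=(2/\vartheta)\tanh(\vartheta x/2)$, the function
$$J_\vartheta(q)=e^{-x^2/2}\cosh^r(\vartheta x/2)\Big(X^r+\sum_{k<r}q_kX^k\Big)$$
is of the form (3.11). It converges to $J_0(q)$ uniformly on strips as $\vartheta\to0$.

We solve the infinite system
$$\chi_0J_\vartheta(q^{(0)})(\cdot+s_0)=A(q^{(1)},h^{(1)}),$$
$$\chi_lJ(q^{(l)},h^{(l)})(\cdot+s_l)=A(q^{(l+1)},h^{(l+1)})\qquad(l\ge1),$$
in the space of bounded sequences of blocks $\mathbf w_l=(q^{(l)},h^{(l+1)},\chi_l,s_l)$. As $\delta,\eta,\vartheta\to0$, the system converges uniformly to the decoupled equations $F_0(\mathbf w_l)=0$. By (P), it has a unique nearby solution, which is again symmetric.

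For $l\ge1$, the $l$-th equation differs from $F_0(\mathbf w_l)=0$ by a function of $\mathbf w_{l-1},\mathbf w_l,\mathbf w_{l+1}$ with small Lipschitz constant. The constant sequence given by eq.(3.7) also satisfies these equations. Let $e_l$ be the distance between the two solutions at step $l$. Since $F_0$ is bi-Lipschitz near its zero,
$$\sup_{k\ge l}e_k\le\tfrac12\sup_{k\ge l-1}e_k\qquad(l\ge1).$$

Thus, for large $N$ and $\Lambda$ and every small enough $\vartheta$, there are weights $w_\sigma=\overline{w_{-\sigma}}$ for which the iterates of (3.11) converge exponentially fast to $g_*$, up to normalizations and imaginary translations. The $2n-1$ real parameters to be tuned are imaginary odd and real even crystal fields. For $n=2$, the model is a spin-$3/2$ system at high temperature.

## 4. Conclusion

We have shown that the hierarchical renormalization group has multicritical Lee–Yang fixed points of every order. Near the upper critical dimension, they realize the $\epsilon$-expansion for every block size. For large blocks, they exist at any distance below that dimension, and in particular for the quintic interaction in $d=3$. Their existence is not obstructed when the field dimension becomes negative. Near $\Delta=0$, however, the quintic fixed points of section 3 have complex exponents, which may be compared with the difficulties reported in refs.[7,8].

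Some questions are left open. Theorem 2 applies to every tuned polynomial, and we make no claim of uniqueness. We have not shown that the branch of Theorem 1 can be continued to one of these fixed points, so our results do not exclude an annihilation along that particular branch. For large $N$, this question should reduce to following a curve in a finite-dimensional space of polynomial potentials.

Finally, the field dimension is a parameter of the hierarchical model, rather than an outcome of the flow. Our results therefore do not decide between the proposed identifications with two-dimensional minimal models, and the construction of these fixed points in a translation invariant model remains to be done.
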